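\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Cf}{Cf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf 1}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}

\title[A classification of graphical calculi]{A classification of graphical calculi for\\ noncommuting random phases and signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
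Nechita and Singh expanded the average of a tensor network containing independent uniform phases as a weighted sum over uniform block permutations. They asked whether other probability spaces lead to other combinatorial structures, such as non-crossing ones. We extend their formula to unitaries in a tracial probability space and find every formula of this shape, assuming only that the weight of a diagram is determined by its block sizes. There are two infinite series, indexed by the positive integers and by the additive subsemigroups of $\mathbb N_0$. The weights are necessarily multiplicative, and only two weight sequences occur. Exactly one formula is non-crossing, and random matrices of finite size do not satisfy it. For signs in place of phases there are exactly five formulas, one of which is not multiplicative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many averages in random matrix theory can be computed by erasing the random boxes from a diagram and summing over ways of reconnecting the loose wires. Rules of this kind exist for Haar unitary matrices \cite{CN10} and for Gaussian tensors \cite{CN11}. Nechita and Singh \cite[Theorem 4.8]{NS} gave one for a vector $u$ of independent uniform phases: for any diagram $\cD$ containing copies of $u$ and $\bar u$,
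\begin{equation}\label{eq:NS}
\mathbb E_u\cD=\sum_{\pi\in\mathcal{UBP}}\Cf_{\mathcal U}(\pi)\,\cD_\pi .
\end{equation}
The sum runs over uniform block permutations, $\cD_\pi$ is obtained by joining the loose wires along the blocks of $\pi$, and the weight depends only on the block sizes. For random signs they proved a similar formula, indexed by even partitions \cite[Theorem 5.5]{NS}. In \cite[Section 9]{NS} they asked how probability spaces and combinatorial structures are related in general. In particular, they asked whether some other space produces non-crossing partitions or non-crossing uniform block permutations.

An average of commuting variables does not see the order of the boxes, so it cannot detect crossings. We therefore allow the entries $u_1,u_2,\ldots$ to be unitaries in a tracial probability space, for instance random unitary matrices. We say that $u$ \emph{admits a graphical calculus} if, in every dimension and for every diagram,
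\begin{equation}\label{eq:intro}
\mathbb E_u\cD=\sum_{\pi\in\cP}\Cf(\pi)\,\cD_\pi ,
\end{equation}
where $\cP$ is some set of uniform block permutations and $\Cf(\pi)\ne0$ depends only on the block sizes. We do not assume that the entries are independent in any sense, that the weights are multiplicative, or that $\cP$ is closed under any operation. Our main result lists all the possibilities. The families $\cP_w$ and $\cP_D$ are described in Definition \ref{def:families}, and the precise statements are Theorems \ref{thm:existence} and \ref{thm:main}.

\begin{theorem*}
The formula \eqref{eq:intro} holds for some sequence of unitaries if and only if $\Cf(\pi)=\prod_{B\in\pi}(-1)^{|B|/2-1}k_{|B|/2}$ and one of the following occurs:
\begin{enumerate}
\item $\cP=\cP_w$ for an integer $w\ge1$, and $(k_m)=(1,1,4,33,456,\ldots)$;
\item $\cP=\cP_D$ for an additive subsemigroup $D\subseteq\mathbb N_0$ with $0\notin D$, and $(k_m)$ is as in (1);
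\item $\cP=\cP_D$ for an additive subsemigroup $D\subseteq\mathbb N_0$ with $0\in D$, and $(k_m)=(1,1,2,5,14,\ldots)$ is the Catalan sequence.
\end{enumerate}
\end{theorem*}

The case $w=1$ is \eqref{eq:NS}, and $D=\mathbb N_0$ is the only non-crossing case. The list is in bijection with the easy quantum groups between the unitary group and its free version, although no quantum symmetry is assumed. For signs the list is finite: there are exactly five calculi (Theorem \ref{thm:signs}).

Most of the work lies in showing that the list is complete. Unitarity gives a linear relation between the coefficient of a diagram and those of the diagrams obtained by splitting one block. We use it first to prove that the pairings in $\cP$ form a category, so that the classification of Mang and Weber \cite{MW1,MW2} applies. We then show that the pairings determine everything else. For this we replace a letter $u_a$ by $u_au_a^*u_a$ in a minimal counterexample, and find that a weight grows too slowly.

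Several ingredients are known. The coefficients in \eqref{eq:intro} are cumulants in the sense of Lehner's exchangeability systems, and the splitting relation is an instance of his product formula \cite{Leh}. The formula for $D=\mathbb N_0$ is the free moment--cumulant formula for Haar unitaries \cite[Lecture 15]{NiSp}. Our models for the other $D$ are mixtures of classical and free independence in the sense of \cite{Mlo,SW}, and for $0\in D$ their formula can also be deduced from \cite{SW}. The models for $\cP_w$ are cyclic matrix models of the kind used for half-liberated quantum groups \cite{BC}, and one of the sign calculi is the half-independence of \cite{BCS12}. Earlier classifications start from other hypotheses: a universal product of algebras \cite{Spe}, a quantum group symmetry \cite{BCS12}, or classical or free independence \cite{Liu}. To our knowledge, the classification of the formulas \eqref{eq:intro} is new, both for phases and for signs.

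Sections \ref{sec:comb} and \ref{sec:diag} fix the combinatorial and diagrammatic language and collect some consequences of unitarity. The integration formulas for phases are proved in Section \ref{sec:formulas} and shown to be the only ones in Section \ref{sec:class}. Section \ref{sec:signs} treats signs. Section \ref{sec:app} applies the results to the non-crossing question and to random matrices. Appendix \ref{sec:count} contains a count of partitions of eight points.

\section{Combinatorial prerequisites}\label{sec:comb}

\subsection*{Coloured partitions}
A \emph{coloured partition} is a partition of $[n]=\{1,\ldots,n\}$ together with a colouring $\epsilon\in\{+1,-1\}^n$. It is \emph{uniform} if every block has equally many points of each colour. Separating each block into its two colours identifies uniform partitions with the uniform block permutations of \cite{NS}. The colouring $(+,-,+,-,\ldots)$ is called \emph{alternating}.

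The \emph{type} of a partition is the multiset of its block sizes, and a \emph{pairing} is a partition into blocks of size two. Two blocks $B\neq B'$ \emph{cross} if, after possibly exchanging them, there are $p<q<p'<q'$ with $p,p'\in B$ and $q,q'\in B'$. We write $\pi\le\rho$ if $\pi$ refines $\rho$, $\pi\sqcup\rho$ for concatenation, and $\one_n$ for the partition with one block. The M\"obius function of the partition lattice satisfies $\mu(\pi,\one_n)=(-1)^{|\pi|-1}(|\pi|-1)!$. For a map $i$ defined on $[n]$, $\ker i$ is the partition into its level sets.

\subsection*{Levels}
Put $h_0=0$ and $h_p=\epsilon_1+\cdots+\epsilon_p$. The \emph{level} of the point $p$ is
\[
\ell(p)=\min(h_{p-1},h_p).
\]
The colours of the points on a given level alternate, and adjacent points of opposite colours have the same level.

\begin{definition}\label{def:families}
For an integer $w\ge1$, let $\cP_w$ be the set of uniform partitions in which the levels within each block are congruent modulo $w$.

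For an additive subsemigroup $D\subseteq\mathbb N_0$, possibly empty, let $\cP_D$ be the set of uniform partitions in which each block lies on a single level, and the levels $\ell,\ell'$ of any two crossing blocks satisfy $|\ell-\ell'|\notin D$.
\end{definition}

\subsection*{Weights}
Set $\mathsf b_1=\mathsf c_1=1$ and, for $m\ge2$,
\begin{equation}\label{eq:rec}
\mathsf b_m=\sum_{j=1}^{m-1}\binom{m-1}{j-1}\binom{m-1}{j}\mathsf b_j\mathsf b_{m-j},
\qquad
\mathsf c_m=\sum_{j=1}^{m-1}\mathsf c_j\mathsf c_{m-j}.
\end{equation}
These sequences begin $1,1,4,33,456$ and $1,1,2,5,14$. Keeping only the two extreme terms of each sum gives
\begin{equation}\label{eq:growth}
\mathsf b_{m+1}\ge 2m\,\mathsf b_m,\qquad \mathsf c_{m+1}\ge2\,\mathsf c_m\qquad(m\ge2).
\end{equation}
The \emph{Bessel weight} and the \emph{Catalan weight} of a partition with even blocks are
\[
\prod_{B}(-1)^{|B|/2-1}\mathsf b_{|B|/2}\qquad\text{and}\qquad\prod_{B}(-1)^{|B|/2-1}\mathsf c_{|B|/2}.
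\]
We equip $\cP_D$ with the Catalan weight if $0\in D$. All the other families receive the Bessel weight. We speak accordingly of the \emph{Catalan case} and the \emph{Bessel case}.

\subsection*{Categories of pairings}
A set of uniform pairings is a \emph{category} if it contains the two uniform pairings of $[2]$ and is closed under the following operations: concatenation; cyclic rotation; reversal of both the order and the colours; and \emph{erasure} of two adjacent points of opposite colours, whose partners, if there are any left, become a new pair. This is the usual notion with all points rotated to one line, composition being a concatenation followed by erasures.

\begin{theorem}[Mang--Weber \cite{MW1}, {\cite[Section 1]{MW2}}]\label{thm:MW}
Every category of uniform pairings is the set of pairings in exactly one of the families $\cP_w$ and $\cP_D$, and each of these sets is a category.
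\end{theorem}

These categories are denoted by $\mathcal S_w$ and $\mathcal I_D$ in \cite{MW2}, where $|\ell(p)-\ell(q)|$ is called the colour distance.

\subsection*{A signed count}
Let $\gamma_1,\gamma_2,\ldots$ be anticommuting self-adjoint unitaries. If $\pi=\ker i$ has even blocks, then $\gamma_{i(1)}\cdots\gamma_{i(n)}$ is a scalar $\pm1$, which we call $\sgn\pi$. For a pairing it is $-1$ raised to the number of crossings. The next lemma is proved in Appendix \ref{sec:count}.

\begin{lemma}\label{lem:count}
With $\pi$ running over the uniform partitions of $[8]$ for the alternating colouring,
\[
\sum_{\sgn\pi=1}\mu(\pi,\one_8)=-17,\qquad \sum_{\sgn\pi=-1}\mu(\pi,\one_8)=-16.
\]
\end{lemma}

\section{Diagrams with noncommuting entries}\label{sec:diag}

Let $\mathcal A$ be a unital $C^*$-algebra with a faithful tracial state $\tau$, and let $u=(u_a)_{a\ge1}$ be unitaries in $\mathcal A$. Faithfulness costs nothing, since one can divide by the null ideal of $\tau$. Write $u_a^{-1}=u_a^*$.

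Consider a diagram $\cD$ in dimension $d$ with $n$ numbered boxes. The $p$-th box holds the vector $(u_1^{\epsilon_p},\ldots,u_d^{\epsilon_p})$. Removing the boxes leaves an ordinary tensor $\cD^\circ$, and we set
\[
\mathbb E_u\cD=\sum_{i:[n]\to[d]}\tau\big(u_{i(1)}^{\epsilon_1}\cdots u_{i(n)}^{\epsilon_n}\big)\,\cD_i^\circ,
\qquad
\cD_\pi=\sum_{\substack{i:[n]\to[d]\\ \ker i\ge\pi}}\cD_i^\circ .
\]
For scalar phases these are the objects of \cite{NS}. For random matrices, with $\tau=\mathbb E\tr$ the expected normalized trace, one extra wire runs through the boxes in order and closes into a loop.

\begin{definition}\label{def:calculus}
A \emph{graphical calculus} for $u$ is a set $\cP$ of uniform partitions, together with nonzero weights $\Cf(\pi)$ depending only on the type of $\pi\in\cP$, such that $\mathbb E_u\cD=\sum_\pi\Cf(\pi)\cD_\pi$ for all $d$ and all $\cD$. The sum is over the $\pi\in\cP$ with the colouring of $\cD$.

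In the \emph{real case} we require $u_a=u_a^*$ and ignore colours. Then ``uniform'' is replaced by ``even'' (all blocks have even size), and conditions on the colours of individual points are dropped.
\end{definition}

For the rest of this section, $u$ admits a calculus, in either the complex or the real case. Put $c(\pi)=\Cf(\pi)$ for $\pi\in\cP$ and $c(\pi)=0$ otherwise. Let $W_\rho$ denote any word $u_{i(1)}^{\epsilon_1}\cdots u_{i(n)}^{\epsilon_n}$ with $\ker i=\rho$. Since $\cD^\circ$ is arbitrary, the integration formula is equivalent to either of the identities
\begin{equation}\label{eq:mc}
\tau(W_\rho)=\sum_{\pi\le\rho}c(\pi),\qquad c(\rho)=\sum_{\pi\le\rho}\mu(\pi,\rho)\,\tau(W_\pi).
\end{equation}
Thus the calculus and the joint distribution of $u$ determine each other, and $\tau(W_\rho)=0$ unless $\rho$ is uniform. We use the following facts without further comment.

\begin{itemize}
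\item A word with $|\tau(W)|=1$ is a scalar, by faithfulness. Hence identities between words survive any permutation of the indices.
\item For a pairing, $\tau(W_\pi)=c(\pi)$. The word $u_1u_1^*\cdots u_ju_j^*$ shows that pairings have weight $1$. So $W_\pi=1$ if $\pi\in\cP$, and $\tau(W_\pi)=0$ otherwise.
\item The sequence $(u_a^*)$ also admits a calculus, so every statement has a colour-reversed version.
\end{itemize}

\begin{lemma}[Splitting]\label{lem:split}
Let $p,p+1$ be points of opposite colours in a block $B$ of $\rho$. If $|B|=2$, then deleting $B$ does not change $c(\rho)$. If $|B|>2$, then
\[
c(\rho)=-\sum_\pi c(\pi),
\]
where $\pi$ runs over the partitions obtained by splitting $B$ into two blocks, one containing $p$ and the other $p+1$.
\end{lemma}

\begin{proof}
Consider the poset of partitions $\rho$ in which $p$ and $p+1$ share a block. Let $f(\rho)$ be the sum of $c(\pi)$ over all $\pi$ that become $\rho$ when the blocks of $p$ and $p+1$ are merged, including $\pi=\rho$. Let $f'(\rho)$ be the coefficient of $\rho$ with $\{p,p+1\}$ deleted if this pair is a block, and $0$ otherwise. By \eqref{eq:mc}, summing $f$ over the elements below $\rho$ gives $\tau(W_\rho)$. Summing $f'$ gives the trace of the same word with the letters at $p,p+1$ cancelled. These traces agree, so $f=f'$ by M\"obius inversion. Partitions with a singleton have coefficient zero, and the claim follows.
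\end{proof}

Two weak commutation properties will be important. In both, $a,b,c,e$ range over \emph{distinct} indices:
\begin{align}
u_a^*u_b\ \text{ commutes with }\ u_c^*u_e, \label{eq:G1}\\
u_au_b^*\ \text{ commutes with }\ u_cu_e^*. \label{eq:G2}
\end{align}
They are exchanged by colour reversal, and coincide in the real case.

\begin{lemma}\label{lem:enclose}
Suppose that a word $u_eu_b^*Yu_e^*Z$ is a scalar, where $b\ne e$, the index $e$ occurs in neither $Y$ nor $Z$, and $b$ does not occur in $Y$. Then \eqref{eq:G1} holds.
\end{lemma}

\begin{proof}
Put $V=u_b^*Y$. Replacing $e$ by a new index $e'$ gives $u_eVu_e^*=u_{e'}Vu_{e'}^*$, so $V$ commutes with $u_{e'}^*u_e$. Replacing $b$ in this last identity by a new index $b'$, we see that $V'=u_{b'}^*Y$ also commutes with $u_{e'}^*u_e$. Hence so does $V'V^{-1}=u_{b'}^*u_b$.
\end{proof}

\begin{lemma}\label{lem:omega}
Assume \eqref{eq:G1} and \eqref{eq:G2}. Then $\omega=u_au_b^*u_cu_a^*u_bu_c^*$ does not depend on the distinct indices $a,b,c$. It satisfies $\omega^2=1$ and commutes with every $u_au_b^*$. In the real case it commutes with every $u_a$. If $\pi$ is uniform for the alternating colouring, then
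\[
W_\pi=\begin{cases}1&\text{if }\sgn\pi=1,\\ \omega&\text{if }\sgn\pi=-1.\end{cases}
\]
\end{lemma}

\begin{proof}
Call the word $\omega(a,b,c)$. By hypothesis, its subwords $u_a(u_b^*u_c)u_a^*$, $u_b^*(u_cu_a^*)u_b$ and $u_c(u_a^*u_b)u_c^*$ do not depend on $a$, $b$ and $c$ respectively, as long as the three indices stay distinct. So $\omega(a,b,c)$ is a constant $\omega$, and $\omega^{-1}=\omega(c,b,a)=\omega$.

The element $u_a^*\omega u_a=u_b^*u_cu_a^*u_bu_c^*u_a$ is the colour-reversed version of $\omega$, so it too is constant. Hence $\omega$ commutes with $u_au_b^*$. In the real case $u_a^*\omega u_a=\omega$.

For distinct indices we have $u_au_b^*u_c=\omega\,u_cu_b^*u_a$. If two indices coincide, the same identity holds without $\omega$. The $\gamma_a$ obey these rules with $\omega=-1$. Using them, permute the letters in the odd positions of $W_\pi$ until each $u_a$ is followed by $u_a^*$. What remains is a power of $\omega$, whose parity is recorded by $\sgn\pi$.
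\end{proof}

We write $\sigma=14|25|36$ for the pairing with $W_\sigma=\omega$.

\section{Graphical integration formulas --- complex phases}\label{sec:formulas}

We now construct unitaries for each family in Definition \ref{def:families}. For $\cP_w$, let $K=\mathbb Z/w\mathbb Z$ and say that any two levels in $K$ \emph{commute}. For $\cP_D$, let $K=\mathbb Z$ and say that $k,l\in K$ commute if $|k-l|\notin D$. Let $A$ be the right-angled Artin group with generators $g_{a,k}$, for $a\ge1$ and $k\in K$, and with relations $g_{a,k}g_{b,l}=g_{b,l}g_{a,k}$ whenever $k$ and $l$ commute. Form $G=A\rtimes K$, where the generator $t$ of $K$ acts by $tg_{a,k}t^{-1}=g_{a,k+1}$.

\begin{definition}\label{def:model}
The \emph{model} of the family is the sequence $u_a=g_{a,0}\,t$ in the reduced $C^*$-algebra of $G$. The trace is the canonical one: $\tau(1)=1$, and $\tau(g)=0$ for $g\in G\setminus\{1\}$.
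\end{definition}

We use the standard solution of the word problem in $A$, see \cite{Cha}. A word represents $1$ if and only if it can be reduced to the empty word by swapping adjacent commuting generators and deleting adjacent inverse letters.

\begin{theorem}\label{thm:existence}
Let $\cP$ be one of the families $\cP_w,\cP_D$, let $\Cf$ be its weight, and let $u$ be its model. Then, for every diagram,
\[
\mathbb E_u\cD=\sum_{\pi\in\cP}\Cf(\pi)\,\cD_\pi .
\]
\end{theorem}

\begin{proof}
Moving the powers of $t$ to the right gives
\[
u_{i(1)}^{\epsilon_1}\cdots u_{i(n)}^{\epsilon_n}=V\,t^{h_n},\qquad V=g_{i(1),\ell(1)}^{\epsilon_1}\cdots g_{i(n),\ell(n)}^{\epsilon_n}.
\]
If $V=1$, then $h_n=0$. So the trace of the word is $1$ if $V=1$, and $0$ otherwise.

For a word $V$ in the generators of $A$, call a partition of its positions \emph{admissible} if it is uniform, each block carries a single generator, and crossing blocks have commuting levels. Let $F(V)$ be the sum of the weights of the admissible partitions. By \eqref{eq:mc}, we must show that $F(V)$ is $1$ if $V=1$, and $0$ otherwise. In the Catalan case we only consider words whose exponents alternate on each level. This property holds for the words above and survives the two moves below.

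Swapping adjacent letters on commuting levels does not change $F$, since it can only affect whether the two blocks involved cross.

Next, let the positions $p,p+1$ carry inverse letters. Merging their blocks preserves admissibility. Indeed, if a third block crosses neither of them, then both lie in the same cyclic gap of that block. Group the admissible partitions according to the merged partition $\rho$. Those $\rho$ in which $\{p,p+1\}$ is a block contribute the value of $F$ on the shortened word.

Suppose instead that the block $B\ni p,p+1$ of $\rho$ has size $2m\ge4$. The group consists of $\rho$ and the admissible splittings of $B$ that separate $p$ from $p+1$. In the Bessel case every uniform splitting is admissible, and there are $\binom{m-1}{j-1}\binom{m-1}{j}$ of them in which the block of $p$ has size $2j$. In the Catalan case the blocks on one level form a non-crossing even partition of an alternating word, so the colours along $B$ alternate. The admissible splittings are then the non-crossing uniform ones, and there is one for each $1\le j\le m-1$. In both cases the weights in the group add up to zero, by \eqref{eq:rec}. Hence deleting adjacent inverse letters does not change $F$.

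It remains to consider a nonempty word $V$ which these moves cannot shorten. Then $V\ne1$, and we claim that $V$ has no admissible partition. If it had one, choose points $p<q$ of opposite colours in a common block $B$, with $q-p$ minimal. No point of $B$ lies between them, and no block is contained between them. Thus every block with a point between $p$ and $q$ crosses $B$. The letter at $p$ can therefore be moved next to $q$ and cancelled, a contradiction.
\end{proof}

For $w=1$ the model has the distribution of independent uniform phases. We recover \eqref{eq:NS}, and the Bessel weight is $\Cf_{\mathcal U}$.

\begin{example}
The colouring $(+,+,-,-)$ has levels $0,1,1,0$. For $w=1$ the average is $\cD_{14|23}+\cD_{13|24}-\cD_{1234}$. For every other family it is $\cD_{14|23}$.

For the alternating colouring of six points, all levels are $0$. The Bessel case gives the $16$ diagrams of \cite[Appendix A]{NS}. The Catalan case keeps the $12$ non-crossing ones: five with weight $1$, six with weight $-1$, and one with weight $2$.
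\end{example}

\begin{example}\label{ex:comm}
The commutator of $u_1^*u_2$ and $u_3u_4^*$ is the word of the pairing $16|25|38|47$. Its crossings occur between the levels $-1$ and $0$. In the model of $\cP_D$, these two elements therefore commute exactly when $1\notin D$.
\end{example}

\begin{example}\label{ex:free}
For unitaries $u_a$, consider the self-adjoint unitaries
\[
\widehat u_a=\begin{pmatrix}0&u_a\\u_a^*&0\end{pmatrix},
\]
with the trace $\tr\otimes\tau$. Words of odd length have trace zero. The trace of a word of even length is the mean of the traces of the two corresponding words $u_au_b^*u_c\cdots$ and $u_a^*u_bu_c^*\cdots$. Starting from the model for $D=\mathbb N_0$, we obtain a real calculus consisting of all non-crossing even partitions, with the Catalan weight. We call these variables \emph{free signs}, and count them under the Catalan case.
\end{example}

\section{Classification of the calculi --- complex phases}\label{sec:class}

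Let $u$ admit a calculus $(\cP,\Cf)$. We first identify the pairings in $\cP$. Lemmas \ref{lem:half} and \ref{lem:category} concern the complex case only.

\begin{lemma}\label{lem:half}
If \eqref{eq:G1} or \eqref{eq:G2} holds, then $u_au_b^*u_c=u_cu_b^*u_a$ for all $a,b,c$.
\end{lemma}

\begin{proof}
We begin with two weights, using alternating colourings. Lemma \ref{lem:split} gives $c(\one_4)=-1$. Appending adjacent pairs shows that every type $(4,2,\ldots,2)$ has weight $-1$. Splitting $\one_6$ at the points $1,2$ produces four uniform partitions, each with coefficient $0$ or $-1$. Those containing the pairs $\{2,3\}$ and $\{1,6\}$ have coefficient $-1$, by the same lemma. Hence every type $(6,2,\ldots,2)$ has weight at least $2$.

By symmetry we may assume \eqref{eq:G1}, and we first deduce \eqref{eq:G2}. The identity
\[
u_a^*u_bu_c^*u_eu_b^*u_au_e^*u_c=1
\]
says that the pairing $16|25|38|47$, with this colouring, has coefficient $1$. Splitting $\rho=16|47|2358$ at the points $2,3$ gives $c(\rho)=-1$.

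Replace the point $5$ by three points $p_1,p_2,p_3$ of the same block, coloured $-,+,-$, and call the result $\rho^+$. In a uniform splitting of $\rho^+$ at $p_1,p_2$, the new pair is one of
\[
\{p_2,p_3\},\qquad\{3,p_2\},\qquad\{2,p_1\},\qquad\{p_1,8\}.
\]
The first splitting has coefficient $c(\rho)=-1$. In the last two, the remaining block contains $p_2,p_3$, and its only uniform splitting at these points creates the pair $\{3,p_2\}$. So if all refinements of $\rho^+$ containing the pair $\{3,p_2\}$ had coefficient zero, we would get $c(\rho^+)=1$. This is impossible for the type $(6,2,2)$.

Choose a minimal such refinement $\pi$ with $c(\pi)\ne0$. Then $\tau(W_\pi)=c(\pi)=\pm1$, so $W_\pi$ is a scalar. Its letters at $3,4,p_1,p_2$ read $u_f^*u_eu_g^*u_f$ with $e\ne g$, and $f$ occurs nowhere else. After a rotation, the colour-reversed Lemma \ref{lem:enclose} gives \eqref{eq:G2}.

Now Lemma \ref{lem:omega} applies. Since $\omega$ is the word of a pairing, either $\omega=1$ or $\tau(\omega)=0$. In the second case, \eqref{eq:mc} and Lemma \ref{lem:count} give
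\[
c(\one_8)=\sum_\pi\mu(\pi,\one_8)\tau(W_\pi)=-17,\qquad
c(\one_8\sqcup\sigma)=\sum_\pi\mu(\pi,\one_8)\tau(W_\pi\omega)=-16 .
\]
Appending three adjacent pairs to $\one_8$ does not change its coefficient. The type $(8,2,2,2)$ would thus have two different weights. Hence $\omega=1$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:category}
The pairings in $\cP$ form a category.
\end{lemma}

\begin{proof}
These are the pairings with $W_\pi=1$, so only closure under erasure needs proof. Erasing a block is harmless. Otherwise, after a rotation and possibly a colour reversal, we have one of the identities
\[
u_au_b^*Xu_bYu_a^*Z=1,\qquad u_au_b^*Xu_a^*Yu_bZ=1 .
\]
The identity holds for all distinct $a,b$ outside the set $I$ of indices occurring in $X,Y,Z$. We must show that it also holds for $a=b$.

In the first case, $u_b^*Xu_b$ is the same for all $b\notin I\cup\{a\}$. Varying $a$, it is the same for all $b\notin I$. So we may take $b=a$.

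In the second case, Lemmas \ref{lem:enclose} and \ref{lem:half} give $u_au_b^*u_c=u_cu_b^*u_a$ for all indices. Together with its adjoint, this relation shows that all the elements $u_a^*u_b$ commute. Choose a new index $b'$. The given identity, with $b'$ in place of $b$, shows that $u_{b'}^*X$ commutes with $u_a^*u_b$. Hence so does $u_b^*X=(u_b^*u_{b'})(u_{b'}^*X)$. Therefore $u_a(u_b^*X)u_a^*=u_b(u_b^*X)u_b^*$, and we may take $a=b$.
\end{proof}

The next proposition is the central step. It includes the real case, for use in Section \ref{sec:signs}.

\begin{proposition}\label{prop:rigid}
Let $u^0$ be one of the models of Definition \ref{def:model} or, in the real case, a sequence of free signs. Denote its trace, family, weight and coefficients by $\tau_0,\cP_0,\Cf_0,c_0$. If $c=c_0$ on pairings, then $c=c_0$ on all partitions.
\end{proposition}

\begin{proof}
Put $\delta=c-c_0$. It satisfies the linear relations of Lemma \ref{lem:split}. The \emph{complexity} of a uniform partition is the non-increasing list of its block sizes greater than $2$. The lexicographic order is a well-order on these lists, and splitting a block into smaller uniform blocks lowers the complexity.

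Suppose that $\delta\ne0$, and let $\Lambda$ be the least complexity at which $\delta$ does not vanish. By hypothesis $\Lambda$ is nonempty. For every $\rho$ of complexity $\Lambda$, minimality gives two facts.
\begin{enumerate}
\item[(a)] $\delta(\rho)=\tau(W_\rho)-\tau_0(W_\rho)$, by \eqref{eq:mc}.
\item[(b)] If a block of size at least $4$ contains two adjacent points of opposite colours, then $\delta(\rho)=0$, by Lemma \ref{lem:split}.
\end{enumerate}

\smallskip
\emph{Step 1: tripling a point.} Let $\rho$ have complexity $\Lambda$, let $B$ be a block of size $2m\ge4$, and let $p\in B$ have colour $+$. Form $\rho^+$ by replacing $p$ with three consecutive points $p_1,p_2,p_3$ of the same block, coloured $+,-,+$. For each $x\in B\setminus\{p\}$ of colour $+$, let $\rho_x$ be obtained from $\rho^+$ by splitting off the pair $\{p_2,x\}$. In the real case, $x$ ranges over all of $B\setminus\{p\}$, and we also let $\rho_*$ be obtained by splitting off $\{p_1,p_3\}$.

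Apply Lemma \ref{lem:split} to $\rho^+$ at $p_1,p_2$. A splitting into two blocks of size less than $2m$ has complexity below $\Lambda$. Every other splitting consists of a pair and a block of size $2m$. The pair $\{p_2,p_3\}$ contributes $\delta(\rho)$. A pair $\{p_1,y\}$ with $y\ne p_3$ leaves $p_2,p_3$ in the large block, and contributes zero by (b). Thus
\begin{equation}\label{eq:triple}
-\delta(\rho^+)=\delta(\rho)+\sum_x\delta(\rho_x)+\delta(\rho_*),
\end{equation}
where the last term is present only in the real case. All the partitions on the right have complexity $\Lambda$ and the same weight $\Cf_0(\rho)$.

\smallskip
\emph{Step 2: the weights are those of the model.} Let $\eta$ be a partition into alternating intervals, of the same type as $\rho$, with first block $[2m]$. Form $\eta^+$ by tripling the first point. By (b), $\delta(\eta)=0$. In each $\eta_x$, and in $\eta_*$, the large block contains at least three of the points $3,4,5,6$, so (b) applies to these partitions too. Hence $\delta(\eta^+)=0$, by \eqref{eq:triple}.

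Both $\eta$ and $\eta^+$ belong to $\cP_0$. So they also belong to $\cP$, with the same weights. Since weights depend only on the type, we conclude that
\begin{equation}\label{eq:values}
\delta(\pi)\in\begin{cases}\{0,-\Cf_0(\pi)\}&\text{if }\pi\in\cP_0,\\ \{0,\Cf_0(\pi)\}&\text{if }\pi\notin\cP_0,\end{cases}
\end{equation}
whenever $\pi$ has complexity $\Lambda$, or is obtained from such a partition by tripling a point as in Step 1.

\smallskip
\emph{Step 3: the Bessel case.} Choose $\rho$ of complexity $\Lambda$ with $\delta(\rho)\ne0$, and $B,p$ as in Step 1. The right side of \eqref{eq:triple} has $m$ terms. By \eqref{eq:values} and \eqref{eq:growth},
\[
|\delta(\rho^+)|\le m\,|\Cf_0(\rho)|<|\Cf_0(\rho^+)| .
\]
Hence $\delta(\rho^+)=0$, again by \eqref{eq:values}.

As we saw in the proof of Theorem \ref{thm:existence}, in the Bessel case membership in $\cP_0$ is unaffected by merging, or uniformly splitting, at two adjacent points of opposite colours. It is also unaffected by inserting an adjacent pair. So $\rho$, $\rho^+$ and the $\rho_x$ are either all in $\cP_0$ or all outside it. By \eqref{eq:values}, the nonzero terms on the right of \eqref{eq:triple} are then equal. Their sum cannot vanish, a contradiction.

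\smallskip
\emph{Step 4: the Catalan case.} Here \eqref{eq:G1} fails for both $u$ and $u^0$. Indeed, it asserts that a certain pairing, with crossings inside a single level, has coefficient $1$, and this pairing is not in $\cP_0$. We deduce a third fact about partitions $\pi$ of complexity $\Lambda$.
\begin{enumerate}
\item[(c)] If $W_\pi$ contains a subword $u_eu_b^*Yu_e^*$, where $e$ occurs exactly twice in $W_\pi$ and $b$ does not occur in $Y$, then $\delta(\pi)=0$.
\end{enumerate}
Otherwise $\tau(W_\pi)-\tau_0(W_\pi)$ is a nonzero integer, by (a) and \eqref{eq:values}. As $\tau_0(W_\pi)\in\{0,1\}$, either $\tau_0(W_\pi)=1$ or $\tau(W_\pi)=\pm1$. So the word is a scalar for $u^0$ or for $u$, and Lemma \ref{lem:enclose} gives a contradiction. In particular, $\delta(\rho_*)=0$ in \eqref{eq:triple}.

A \emph{run of length $r\ge0$} is a sequence of points $q,q+1,\ldots,q+2r$, coloured $+,-,\ldots,+$, with two properties. The points $q,q+2,\ldots,q+2r$ lie in one block $B$ of size $2m\ge4$. Each of the other points belongs to a pair whose second point is outside the run. Runs of length $0$ exist, and their lengths are bounded in terms of $\Lambda$. Among all $\rho$ of complexity $\Lambda$ with $\delta(\rho)\ne0$, choose one with a longest run, and triple its last point $p=q+2r$.

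If $x$ is outside the run, then $\rho_x$ has a run of length $r+1$, so $\delta(\rho_x)=0$. If $x$ is inside the run, then the pair $\{x,p_2\}$ encloses the point $x+1$ but not its partner, so $\delta(\rho_x)=0$ by (c). Now \eqref{eq:triple} and \eqref{eq:growth} give
\[
0<|\delta(\rho^+)|=|\Cf_0(\rho)|<|\Cf_0(\rho^+)|,
\]
which contradicts \eqref{eq:values}.
\end{proof}

\begin{theorem}\label{thm:main}
A sequence of unitaries in a tracial probability space admits a graphical calculus if and only if it has the joint distribution of one of the models of Definition \ref{def:model}. The calculus is then $\cP_w$ or $\cP_D$, with its Bessel or Catalan weight. Different parameters give different calculi.
\end{theorem}

\begin{proof}
The models admit these calculi by Theorem \ref{thm:existence}. Conversely, if $u$ admits a calculus, then by Lemma \ref{lem:category} and Theorem \ref{thm:MW} it has the same pairings as exactly one model. Proposition \ref{prop:rigid} and \eqref{eq:mc} finish the proof.
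\end{proof}

\begin{remark}
The list is countable, because subsemigroups of $\mathbb N_0$ are finitely generated. It would not be countable if $\tau$ were allowed to be an arbitrary state. Given $S\subseteq\mathbb Z$, declare the levels $k,k+1$ to commute for $k\in S$, and no others. Let $u_a=\sum_kg_{a,k}\otimes e_{k,k+1}$ act on $\ell^2(A)\otimes\ell^2(\mathbb Z)$, with the vector state at $\delta_1\otimes e_0$. The proof of Theorem \ref{thm:existence} applies and yields a formula with Catalan weights. Conjugating the word of Example \ref{ex:comm} by new letters shows that the family of partitions determines $S$.
\end{remark}

\section{Classification of the calculi --- real signs}\label{sec:signs}

We now write $s_a$ for the self-adjoint unitaries. For a block $B$, let $v(B)$ be the number of its odd points minus the number of its even points. Let $(\mathsf t_m)=(1,2,16,272,\ldots)$ be the tangent numbers, so that $(-1)^{m-1}\mathsf t_m$ is the cumulant of order $2m$ of a uniform sign. Let $r_a,r_a'$ be independent uniform signs, and let $z_a$ be independent uniform phases. We use the notation of Example \ref{ex:free}.

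\begin{theorem}\label{thm:signs}
There are exactly five graphical calculi in the real case. The first four are multiplicative:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
& even partitions in $\cP$ & weight of a block of size $2m$ & model $s_a$\\ \hline
\textup{(1)} & all & $(-1)^{m-1}\mathsf t_m$ & $r_a$\\
\textup{(2)} & $v(B)\in4\mathbb Z$ for all $B$ & $(-1)^{m-1}2^{1-m}\mathsf t_m$ & $\widehat y_a$, $\ y_a=(r_a+\mathrm i r_a')/\sqrt2$\\
\textup{(3)} & $v(B)=0$ for all $B$ & $(-1)^{m-1}\mathsf b_m$ & $\widehat z_a$\\
\textup{(4)} & non-crossing & $(-1)^{m-1}\mathsf c_m$ & free signs
\end{tabular}
\end{center}
The calculus \textup{(5)} consists of all even partitions except the pairings with an odd number of crossings. Its pairings have weight $1$, and its other partitions have half of their weight in \textup{(1)}. Its model is $r_a\oplus\gamma_a$, with the mean of the two canonical traces.
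\end{theorem}

\begin{proof}
\emph{Existence.} Case (1) is \cite[Theorem 5.5]{NS}. Cases (3) and (4) follow from Example \ref{ex:free}, with $w=1$ and $D=\mathbb N_0$. For (2), use the classical moment--cumulant formula. Odd cumulants of $y_a,\bar y_a$ vanish. By multilinearity, the joint cumulant of $p$ copies of $y_a$ and $q$ copies of $\bar y_a$, with $p+q=2m$, is
\[
(-1)^{m-1}2^{-m}\mathsf t_m\,(1+\mathrm i^{p-q}).
\]
This gives the stated family and weights. For (5), average (1) with the fermionic Wick formula, which expresses the trace of $\gamma_{i(1)}\cdots\gamma_{i(n)}$ as the sum of $\sgn\pi$ over the pairings $\pi\le\ker i$. The five families are clearly different.

For the converse, let $s$ admit a calculus.

\smallskip
\emph{Case I: \eqref{eq:G1} fails.} Suppose that a crossing pairing belongs to $\cP$. Delete adjacent pairs as long as possible, and choose a pair enclosing as few points as possible. The enclosed word is nonempty and has distinct letters, so Lemma \ref{lem:enclose} gives \eqref{eq:G1}, a contradiction. Non-crossing pairings always have $W_\pi=1$. Thus $s$ has the same pairings as free signs, and Proposition \ref{prop:rigid} gives (4).

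\smallskip
From now on \eqref{eq:G1} holds, and Lemma \ref{lem:omega} provides the central element $\omega$. Put $x_{ab}=s_as_b$. For a word $W$ of even length, let $v_a(W)$ be the value of $v$ on the set of positions of $s_a$. If $W,W'$ have the same values $v_a$, then Lemma \ref{lem:omega} applied to $W'W^{-1}$ shows that $W'\in\{W,W\omega\}$. We need the following observation, for $k\ge1$:
\begin{equation}\label{eq:orth}
\tau(x_{12}^k)=\tau(x_{12}^k\omega)=0\ \text{ and }\ |v_a(W)|=k\quad\Longrightarrow\quad\tau(W)=\tau(W\omega)=0 .
\end{equation}
Indeed, let $W_b$ be obtained by replacing $a$ with a new index $b$. For $b\ne b'$, the element $W_bW_{b'}^{-1}$ equals $x_{bb'}^{\pm k}$ up to a factor $\omega$. So the $W_b$ form an infinite orthonormal family in $L^2(\tau)$. They all have the same inner product with $1$, and the same inner product with $\omega$. Both must be zero.

\smallskip
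\emph{Case II: $\omega=1$.} If $\tau(x_{12}^k)=0$ for all $k\ge1$, then \eqref{eq:orth} gives $\tau(W)=1$ when all $v_a(W)$ vanish, and $\tau(W)=0$ otherwise. This is (3).

Otherwise let $k$ be least with $\tau(x_{12}^k)\ne0$. It is even. Let $\pi_k$ be the partition of $[2k]$ into odd and even points, so that $W_{\pi_k}=x_{12}^k$. All its proper refinements have words of trace zero, by \eqref{eq:orth}. Hence $c(\pi_k)=\tau(x_{12}^k)$.

The partition $\one_k\sqcup\one_k$ has the same type. Its refinements satisfy $|v(B)|<k$, so their words have the same traces as in (3). Its coefficient is therefore $\mathsf b_{k/2}^2$. It follows that
\[
\mathsf b_{k/2}^2=\tau(x_{12}^k)\le1 .
\]
Thus $k\in\{2,4\}$, and $x_{ab}^k=1$ for all $a,b$. If $k$ divides every $v_a(W)$, then $W=1$. If not, multiplying $W$ by powers $x_{ab}^{\pm k}$ makes some $v_a$ lie strictly between $0$ and $k$, and $\tau(W)=0$ by \eqref{eq:orth}. So $k$ determines the distribution. The values $k=2$ and $k=4$ give (1) and (2).

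\smallskip
\emph{Case III: $\tau(\omega)=0$.} Both $x_{12}^2$ and $x_{12}^2\omega$ are words of pairings. The first is not $1$, since otherwise the $s_a$ would commute and $\omega$ would be $1$. So $\tau(x_{12}^2)=0$.

If $x_{12}^2\omega=1$, then $s_as_b=\omega s_bs_a$ for $a\ne b$. The word of an even partition is then $1$ or $\omega$ according to its sign, and we obtain (5).

It remains to exclude $\tau(x_{12}^2)=\tau(x_{12}^2\omega)=0$. An even partition of $[8]$ either has $v(B)=0$ for all blocks, or has a block with $|v(B)|=2$, or equals $\pi_4$. Put $\theta=\tau(x_{12}^4)$ and $\theta'=\tau(x_{12}^4\omega)$. By \eqref{eq:mc}, \eqref{eq:orth} and Lemma \ref{lem:count},
\[
c(\one_8)=-17-\theta,\qquad c(\one_8\sqcup\sigma)=-16-\theta'.
\]
Both numbers are nonzero, so both equal the weight of the type $(8,2,2,2)$. Hence $\theta-\theta'=-1$.

On the other hand, $(\gamma_a\gamma_b)^4=1$, so Lemma \ref{lem:omega} gives $x_{ab}^4x_{bc}^4=x_{ac}^4$. With $Y=x_{14}^4+x_{24}^4+x_{34}^4$, and since $1-\omega$ is positive and central,
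\[
0\le\tau\big((1-\omega)YY^*\big)=3+6(\theta-\theta')=-3 .
\]
This contradiction completes the proof.
\end{proof}

\begin{remark}
In (5), the type $(4)$ has weight $-1$ and the type $(4,4)$ has weight $2$. Multiplicativity, which is automatic for phases, can therefore fail for signs. The partitions in (2) are those of the quantum group $H_n^{(4)}$ of \cite{BCS10}. The theorem shows that no analogous family, with $4$ replaced by a larger even modulus, carries a calculus.
\end{remark}

\section{Non-crossing calculi and random matrices}\label{sec:app}

We can now answer the question from \cite{NS}.

\begin{corollary}\label{cor:nc}
There is exactly one complex calculus whose partitions are all non-crossing. It belongs to free Haar unitaries, and consists of the non-crossing uniform partitions in which the colours alternate along each block. In particular, the family of all non-crossing uniform block permutations carries no calculus. In the real case, the only non-crossing calculus is that of free signs.
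\end{corollary}

\begin{proof}
Every calculus contains all non-crossing uniform pairings. By Theorems \ref{thm:MW} and \ref{thm:main}, only $\cP_{\mathbb N_0}$ contains no other pairing. In a non-crossing uniform partition, the points between two consecutive points of a block have colour sum zero. So a block lies on a single level exactly when its colours alternate. The group $G$ of this model is free on $t$ and the $g_{a,0}$, so the $u_a$ generate a free group freely. The real case follows from Theorem \ref{thm:signs}.
\end{proof}

The classification also tells us which calculi come from random matrices of a given size.

\begin{corollary}\label{cor:matrices}
If a sequence of $N\times N$ random unitary matrices admits a calculus with respect to $\mathbb E\tr$, then this calculus is $\cP_w$ for some $w\le N$. Conversely, $\cP_w$ is realized by the $w\times w$ matrices
\begin{equation}\label{eq:matrix}
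u_a=\diag(z_{a,1},\ldots,z_{a,w})\,S,
\end{equation}
where $S$ is the cyclic shift and the $z_{a,k}$ are independent uniform phases.
\end{corollary}

\begin{proof}
For every choice of phases, \eqref{eq:matrix} comes from a representation of the group $G$ of $\cP_w$, with $t\mapsto S$. It also comes from a representation of the group of each $\cP_D$. Averaging over the phases gives the traces of the model of $\cP_w$, which proves the converse.

Now suppose that $N\times N$ random matrices admit a calculus. By Theorem \ref{thm:main} and faithfulness, the $*$-algebra they generate is isomorphic to $\mathbb C\Gamma$, where $\Gamma\subseteq G$ is generated by the unitaries of a model. For generic phases, $u_1u_2^*$ in \eqref{eq:matrix} is diagonal with distinct entries, and together with $u_1$ it generates $\mathcal M_w(\mathbb C)$. So $\mathbb C\Gamma$ maps onto $\mathcal M_w(\mathbb C)$: for the given $w$ in the case of $\cP_w$, and for every $w$ in the case of $\cP_D$.

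By the Amitsur--Levitzki theorem \cite{AL}, $\mathcal M_w(\mathbb C)$ satisfies the standard polynomial identity of degree $2N$ if and only if $w\le N$. Our random matrices satisfy this identity, hence so does every quotient of $\mathbb C\Gamma$. This excludes all $\cP_D$ and all $w>N$.
\end{proof}

Taking $N=1$, we see that \eqref{eq:NS} is the only complex calculus with scalar entries.

\section{Conclusions and future directions}

The integration formula of Nechita and Singh is the commutative member of a countable list, and we have determined the whole list. For phases, a calculus is fixed by its pairings, and its weights are fixed by whether $u_au_b^*u_c=u_cu_b^*u_a$. For signs, the pairings no longer suffice, since the calculi (2) and (3) of Theorem \ref{thm:signs} have the same ones.

Two extensions remain open here. First, our weights depend only on block sizes, as in \cite{NS}. One could let them depend also on the order of the colours within each block. Our proofs compare differently coloured blocks of the same size, and we do not know whether the list grows in that generality. Second, we have assumed that the formula holds in every dimension. For a single fixed $d$, the arguments that introduce new indices are unavailable, and other formulas may exist.

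\appendix
\section{Uniform partitions of eight alternating points}\label{sec:count}

We prove Lemma \ref{lem:count}. The $131$ uniform partitions are distributed as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ccccc}
type & $(8)$ & $(6,2)$ & $(4,4)$ & $(4,2,2)$ & $(2,2,2,2)$\\ \hline
$\mu(\pi,\one_8)$ & $1$ & $-1$ & $-1$ & $2$ & $-6$\\
number of partitions & $1$ & $16$ & $18$ & $72$ & $24$\\
number with $\sgn\pi=-1$ & $0$ & $0$ & $0$ & $16$ & $8$
\end{tabular}
\end{center}
The row of totals is obtained by distributing the four odd and the four even points among the blocks. We verify the last row.

A uniform block $B$ of size $2m$ has $m$ odd points. Moving its letters to the front of the word in the $\gamma_a$ therefore costs the sign
\[
(-1)^{\sum_{p\in B}p\,-\,(1+\cdots+2m)}=1 .
\]
Hence partitions with at most two blocks have sign $1$, and a partition of type $(4,2,2)$ has sign $-1$ exactly when its two pairs cross.

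Place the eight points on a circle. A uniform pair is a chord of length $1$ or $3$. Chords of length $1$ cross nothing. Each of the eight chords of length $3$ crosses four others. This gives $8\cdot4/2=16$ partitions of type $(4,2,2)$ with sign $-1$.

Among the $24$ pairings, $14$ are non-crossing. Eight arise by inserting an adjacent pair into $\sigma=14|25|36$, and have three crossings. The remaining two consist only of chords of length $3$, and have four crossings. So eight pairings have sign $-1$.

The two sums in the lemma are therefore
\[
1-16-18+2\cdot56-6\cdot16=-17\qquad\text{and}\qquad2\cdot16-6\cdot8=-16 .
\]

\end{document}
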